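\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Signed Positive Semidefinite Matrix Completion Problem\\ beyond Odd-$K_4$ Minor Free Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanigawa proved that the signed positive semidefinite matrix completion problem on an odd-$K_4$ minor free signed graph is governed by the odd cycle inequalities, and that it is strictly complementary for every nondegenerate feasible input. We determine all signed graphs for which strict complementarity holds for every nondegenerate feasible input, and all those for which it holds for every feasible input. We also determine all signed graphs for which the cycle and clique conditions characterize feasibility. The last two results answer questions of Tanigawa. Equality constraints are allowed alongside the inequalities, so the results contain the theorem of Barrett, Johnson, and Loewy as well.
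\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a loopless graph with $|V|=n$ in which every edge is declared to be \emph{even}, \emph{odd}, or a \emph{bar}. For a weight $c\in[-1,1]^E$, the \emph{signed PSD matrix completion problem} ${\rm P}(G,c)$ asks for a positive semidefinite matrix $X$ with unit diagonal such that, for each edge $e=ij$,
\[
X_{ij}\ge c(e)\ \text{ if $e$ is even},\qquad
X_{ij}\le c(e)\ \text{ if $e$ is odd},\qquad
X_{ij}=c(e)\ \text{ if $e$ is a bar}.
\]
We write ${\cal E}(G)$ for the set of feasible weights. The three kinds of edges are the cables, struts, and bars of a spherical tensegrity~\cite{lv}. If all edges are bars, this is the classical completion problem. If there is no bar, it is the signed problem of~\cite{t1}.

The classical case is well understood. The clique conditions characterize feasibility exactly for chordal graphs~\cite{gjsw}, and the cycle conditions do so exactly for $K_4$-minor free graphs~\cite{l97}. Barrett, Johnson, and Loewy~\cite{bjl} determined the graphs for which the two conditions together suffice. These are the clique sums of chordal graphs and $K_4$-minor free graphs~\cite{jm}; see~\cite{lmt26,st} for recent work on this class. Tanigawa~\cite{t2} showed that the same graphs are characterized by strict complementarity for all nondegenerate inputs, and chordal graphs by strict complementarity for all inputs.

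For signed graphs, the main theorem of~\cite{t1} treats the odd-$K_4$ minor free case. There the odd cycle inequalities characterize feasibility, and every nondegenerate feasible problem is strictly complementary. The signed version of the Barrett--Johnson--Loewy theorem is posed as an open problem in the conclusion of~\cite{t1}. The conclusion of~\cite{t2} asks for the signed graphs that are strictly complementary for all inputs, that is, those of singularity degree at most one. To our knowledge, neither question has been answered.

In this paper we answer both questions, and we replace the hypothesis of the main theorem of~\cite{t1} by a necessary and sufficient one. For signed graphs without bars the results read as follows.
\begin{itemize}
\item Strict complementarity holds for all nondegenerate feasible weights if and only if every odd-$K_4$ subdivision has exactly four vertices (Theorem~\ref{thm:nondeg}). In that case we also describe ${\cal E}(G)$ and a strictly complementary dual solution.
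\item The cycle and clique conditions characterize feasibility if and only if the vertex set of every odd-$K_4$ subdivision is a clique (Theorem~\ref{thm:bjl}).
\item Strict complementarity holds for all feasible weights if and only if there is no odd cycle of length at least four (Theorem~\ref{thm:all}).
\end{itemize}
We prove all three with bars allowed. Without bars the classical theorems would not be special cases, because two parallel edges of opposite signs impose an interval constraint rather than an equation.

Our approach is to study the extreme rays of the dual cone, as Agler, Helton, McCullough, and Rodman~\cite{ahmr} did in the classical case. We show that a suitable separator allows a dual solution to be split, and we find such a separator next to a clique that contains an odd-$K_4$ subdivision. Strict complementarity is then deduced from feasibility by an error bound. From~\cite{t1} we use the feasibility theorem and a lemma on a single cycle, but not the general strict complementarity theorem.

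The paper is organized as follows. Section~\ref{sec:pre} contains definitions and quoted results. Section~\ref{sec:main} states the theorems and derives Theorem~\ref{thm:bjl} from a proposition on extreme rays, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:sc} deals with strict complementarity.

\section{Preliminaries}\label{sec:pre}

Discarding redundant constraints, we assume that two adjacent vertices are joined either by one bar, or by at most one even and at most one odd edge. A \emph{clique} is a set of pairwise adjacent vertices, whatever the kinds of the edges. For $Z\subseteq V$, let $N(Z)$ be the set of vertices outside $Z$ that have a neighbor in $Z$. A \emph{restriction} of $G$ is a subgraph that contains every bar whose two ends it contains.

\subsection{SDP formulation}

For $\omega\in\mathbb R^{V\cup E}$ put
\[
\Omega=\sum_{i\in V}\omega(i)E_{ii}+\sum_{e=ij\in E}\omega(e)E_{ij},\qquad
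\langle\omega,c\rangle=\sum_{i\in V}\omega(i)+\sum_{e\in E}\omega(e)c(e),
\]
where $E_{ij}=({\bf e}_i{\bf e}_j^\top+{\bf e}_j{\bf e}_i^\top)/2$. We call $\omega$ a \emph{stress} if $\Omega\succeq0$, $\omega\le0$ on even edges, and $\omega\ge0$ on odd edges. The stresses are the dual feasible solutions, and they form a closed pointed convex cone.

Every solution $X$ and every stress $\omega$ satisfy $\langle\omega,c\rangle\ge\langle\Omega,X\rangle\ge0$. If $\langle\omega,c\rangle=0$, then $\Omega X=0$ and $\omega$ vanishes on each edge whose constraint is slack at $X$. The problem ${\rm P}(G,c)$ is \emph{strictly complementary} if such a pair can be found with $\rank X+\rank\Omega=n$. The weight $c$ is \emph{nondegenerate} if $c\ne1$ on even edges, $c\ne-1$ on odd edges, and $c\neq\pm1$ on bars.

\begin{lemma}\label{lem:farkas}
Let $Y$ be a symmetric matrix. Then ${\rm P}(G,c)$ has a solution $X\succeq Y$ whenever $Y\succeq0$ and $\langle\omega,c\rangle\ge\langle\Omega,Y\rangle$ for every extreme stress $\omega$.
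\end{lemma}
\begin{proof}
Allow an arbitrary prescribed diagonal and arbitrary real weights. The feasible data form a convex cone, which is closed because the diagonal bounds a positive semidefinite matrix. Its dual is the cone of stresses. Apply the bipolar theorem to the data for $X-Y$.
\end{proof}

A \emph{digon stress} is equal to $-1$ on an even edge, to $1$ on a parallel odd edge, and to zero elsewhere, up to scaling. Its matrix is zero. Any other extreme stress $\omega$ is nonzero on at most one edge of each parallel pair. Its \emph{support} is the restriction $H$ with vertex set $\{i:\Omega_{ii}>0\}$ whose even and odd edges are those with $\omega(e)\ne0$. We call such a restriction \emph{atomic}. It is then atomic in every restriction of $G$ containing it.

Suppose that $0\preceq\Omega'\preceq\Omega$ and that $\Omega'$ vanishes on the nonadjacent pairs of $H$. For small $\varepsilon>0$, both $\Omega\pm\varepsilon\Omega'$ are matrices of stresses on $H$. Therefore
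\begin{equation}\label{eq:extreme}
\text{$\Omega'$ is a multiple of $\Omega$.}
\end{equation}
In particular, if $H$ is complete, then $\Omega$ has rank one.

A vector $u\in\mathbb R^V$ is \emph{admissible} if $uu^\top$ is the matrix of a stress. Let $\omega_u$ be that stress, chosen to be nonzero on at most one edge $e_{ij}$ of each pair, and put
\[
q_c(u)=\langle\omega_u,c\rangle=\sum_iu_i^2+2\sum_{i<j,\ u_iu_j\neq0}c(e_{ij})u_iu_j .
\]
The inequalities $q_c(u)\ge0$ are the \emph{rank-one inequalities}. On a clique of bars they express positive semidefiniteness, and on a clique of odd edges they express copositivity.

\subsection{Odd-$K_4$ subdivisions and cores}

In all matters of parity, a bar is regarded as two parallel edges of equal weight, one even and one odd. Thus we may choose the sign of each bar that a path, tree, or subdivision uses. A statement that all edges in some set are even implies that none of them is a bar. An adjacent pair is \emph{double} if it is joined by edges of both signs, and \emph{single} otherwise. A path or cycle is \emph{odd} if it has an odd number of odd edges, and \emph{even} otherwise. \emph{Resigning} at a vertex reverses the signs and negates the weights of the incident edges. It preserves all properties considered here.

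An \emph{odd-$K_4$ subdivision} is a subgraph $T$ that is a subdivision of $K_4$ and whose four \emph{faces}, the subdivided triangles, are odd. It suffices that three faces be odd. Since $K_4$ is cubic, $G$ has such a subgraph if and only if it has an odd-$K_4$ minor. We will often use that
\begin{equation}\label{eq:noblock}
\text{$T-v$ contains an odd cycle for every vertex $v$.}
\end{equation}
A \emph{core} is an inclusion-minimal restriction containing an odd-$K_4$ subdivision. It consists of a spanning odd-$K_4$ subdivision together with all bars among its vertices. Without bars, the cores are just the odd-$K_4$ subdivisions. If all edges are bars, they are the minimal induced subgraphs with a $K_4$ minor.

A cycle of length at least three is \emph{unbraced} if no bar joins two nonconsecutive vertices of it. A \emph{hole} is an unbraced odd cycle whose vertex set is not a clique. A hole may have chords that are not bars.

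\subsection{Cycle and clique conditions}

Put $\ell(e)=\arccos(c(e))/\pi$ for an even edge and $\ell(e)=1-\arccos(c(e))/\pi$ for an odd edge. The \emph{cycle inequalities} state that $\sum_{e\in C}\ell(e)\ge1$ for every odd cycle $C$, including those of length two. An odd cycle is \emph{tight} if equality holds. The \emph{clique conditions} state that ${\rm P}(G[K],c)$ is feasible for every clique $K$. We quote the following two results.

\begin{theorem}[Tanigawa {\cite[Lemma 2.4 and Theorem 3.2]{t1}}]\label{thm:t}
Every $c\in{\cal E}(G)$ satisfies the cycle inequalities. If $G$ has no odd-$K_4$ subdivision, then every weight satisfying them belongs to ${\cal E}(G)$.
\end{theorem}

\begin{lemma}[Tanigawa {\cite[Lemma 4.3]{t1}}]\label{lem:cycle}
Let $c$ be nondegenerate and let $C$ be a tight odd cycle of length at least three. Then ${\rm P}(C,c)$ has a unique solution $X_C$, which has rank two. There is a stress $\omega_C$ on $C$, nonzero on every edge, such that $\langle\omega_C,c\rangle=0$ and $\ker\Omega_C$ is the range of $X_C$.
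\end{lemma}

A weight on a restriction $R$ has a \emph{trivial extension} to $G$. It takes the value $-1$ on the remaining even edges, $1$ on the remaining odd edges, and $0$ on the remaining bars. Each remaining bar has an end outside $R$. So any solution for $R$ extends to a solution for $G$: in a Gram representation, give the vertices outside $R$ new orthonormal vectors.

\section{Characterizing ${\cal E}(G)$ and Strict Complementarity}\label{sec:main}

We now state the three characterizations.

\begin{theorem}\label{thm:nondeg}
The following are equivalent.
\begin{itemize}
\item[(a)] Every core of $G$ has four vertices.
\item[(b)] ${\cal E}(G)$ is the set of weights satisfying the cycle inequalities and the rank-one inequalities.
\item[(c)] ${\rm P}(G,c)$ is strictly complementary for every nondegenerate $c\in{\cal E}(G)$.
\end{itemize}
If they hold, the stress in (c) can be chosen as a sum of stresses $\omega_C$ of tight odd cycles of length at least three and stresses $\omega_u$ with $q_c(u)=0$.
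\end{theorem}

\begin{theorem}\label{thm:bjl}
${\cal E}(G)$ is the set of weights satisfying the cycle inequalities and the clique conditions if and only if the vertex set of every core is a clique of $G$.
\end{theorem}

\begin{theorem}\label{thm:all}
The following are equivalent.
\begin{itemize}
\item[(a)] $G$ has no unbraced odd cycle of length at least four.
\item[(b)] Every stress is a sum of stresses whose matrices have rank at most one.
\item[(c)] ${\rm P}(G,c)$ is strictly complementary for every $c\in{\cal E}(G)$.
\end{itemize}
\end{theorem}

The main theorem of~\cite{t1} is the case in which there is no core at all. In that case an admissible vector has at most three nonzero entries. For nondegenerate feasible $c$ and $u\ne0$, the equation $q_c(u)=0$ then forces the support of $u$ to be a tight triangle. So Theorem~\ref{thm:nondeg} gives a stress supported on tight odd cycles of length at least three, as in~\cite[Theorem 3.1]{t1}.

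The new classes are strictly larger. With all edges odd, $K_5$ satisfies Theorem~\ref{thm:nondeg}(a), because a subdivision of $K_4$ on five vertices has a face of length four. The graph $K_6$ violates (a) but satisfies the condition of Theorem~\ref{thm:bjl}.

If all edges are bars, the three theorems reduce to the characterizations in~\cite{bjl,t2}. The equivalence of (a) and (b) in Theorem~\ref{thm:all} is the decomposition theorem for chordal graphs~\cite{ahmr} when all edges are bars. When all edges are odd, it is the Kogan--Berman theorem on completely positive graphs~\cite{kb}.

The central step is the following proposition, proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:key}
Suppose that the vertex set of every core of $G$ is a clique. If an atomic restriction $H$ contains an odd-$K_4$ subdivision, then $V(H)$ is a clique of $G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bjl}]
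Suppose that every core spans a clique, and let $c$ satisfy the cycle inequalities and the clique conditions. Digon stresses satisfy $\langle\omega,c\rangle\ge0$ by the cycle inequalities of length two. For any other extreme stress, with support $H$, the problem ${\rm P}(H,c)$ is feasible by Proposition~\ref{prop:key} and Theorem~\ref{thm:t}. So again $\langle\omega,c\rangle\ge0$, and Lemma~\ref{lem:farkas} gives $c\in{\cal E}(G)$.

For the converse we adapt the example of~\cite{l97,t1}. Let $R$ be a core and $T$ an odd-$K_4$ subdivision spanning it. Resign so that each of the six branch paths has exactly one odd edge. The even edges of $T$ then form four trees. Define $c_R$ on $R$ to be $1$ on edges with both ends in the same tree and $-1/2$ on the other edges, and extend it trivially to $G$.

This weight is infeasible, since a solution would give four unit vectors with pairwise inner products at most $-1/2$. To check the cycle inequalities, consider an odd cycle. If it is not contained in $R$, it has an edge with $\ell=1$ or two bars with $\ell=1/2$. In $R$, an odd edge within a tree has $\ell=1$. An edge between two trees has $\ell=1/3$ if it is odd and $\ell=2/3$ if it is even. An odd cycle of $R$ with no odd edge within a tree uses at least three edges between trees, or two such edges of opposite signs. So all cycle inequalities hold.

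By Theorem~\ref{thm:t} and the minimality of $R$, the weight $c_R$ is feasible on every proper restriction of $R$. If $V(R)$ is not a clique of $G$, then every clique misses a vertex of $R$, and the clique conditions hold too.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

In Subsection~\ref{subsec:split} we identify separators that an atomic restriction cannot have. In Subsection~\ref{subsec:tripod} we show that, under the hypothesis of the proposition, no hole is a face of an odd-$K_4$ subdivision. In Subsection~\ref{subsec:clique} we use this to analyze a separator next to a clique, and Subsection~\ref{subsec:end} combines the pieces.

\subsection{Splitting a stress along a separator}\label{subsec:split}

\begin{lemma}\label{lem:split}
Let $H$ be atomic, let $H-S$ be disconnected, and let $U\subseteq S$ contain both ends of every nonadjacent pair of $H[S]$. Then, in every resigning, $H$ has an odd path between two vertices of $U$ with no inner vertex in $S$. In particular, $H[S]$ is not complete.
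\end{lemma}
\begin{proof}
Suppose that all such paths are even. Let $\Omega$ be the matrix of an extreme stress with support $H$. Partition $V(H)\setminus S$ into nonempty sets $Z,Z'$ with no edge between them. Put $A=\Omega[V,Z]\,\Omega[Z,Z]^+\,\Omega[Z,V]$, where $^+$ denotes the pseudoinverse, and define $A'$ in the same way from $Z'$. Then $\Omega=A+A'+M$, where the Schur complement $M$ is positive semidefinite and supported on $S$.

Let $a,b\in U$ be distinct, and let $N=\Omega[Z,Z]+\varepsilon I$ with $\varepsilon>0$. Expanding cofactors gives
\[
\Omega[a,Z]\,N^{-1}\,\Omega[Z,b]=\sum_P\ \frac{\det N[Z\setminus V(P)]}{\det N}\prod_{ij\in P}(-\Omega_{ij}),
\]
where $P$ runs over the $a$--$b$ paths whose interior is nonempty and lies in $Z$. All these paths are even, so every term is nonnegative. Letting $\varepsilon\to0$ gives $A_{ab}\ge0$. Similarly $A'_{ab}\ge0$. Also $\Omega_{ab}\le0$, and hence $0\le A_{ab}\le-M_{ab}$.

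Thus $M[U]$ is positive semidefinite with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, applied to its irreducible blocks, there is a positive vector $v$ with $M[U]v\ge0$. Therefore
\[
M[U]=D+\sum_{a<b}|M_{ab}|B^{ab},\qquad
B^{ab}=v_av_b\Big(\frac{{\bf e}_a}{v_a}-\frac{{\bf e}_b}{v_b}\Big)\Big(\frac{{\bf e}_a}{v_a}-\frac{{\bf e}_b}{v_b}\Big)^{\!\top},
\]
with $D$ diagonal and nonnegative. The matrix $B=\sum_{a<b}A_{ab}B^{ab}$ satisfies $0\preceq B\preceq M[U]$ and $B_{ab}=-A_{ab}$ for $a\ne b$.

Put $L=M[U]^+M[U,V]$ and $M_1=L^\top BL$. Then $0\preceq M_1\preceq M$ and $M_1[U]=B$. Now $\Omega'=A+M_1$ satisfies $0\preceq\Omega'\preceq\Omega$ and vanishes on all nonadjacent pairs of $H$. It agrees with $\Omega$ on the rows of $Z$ and is zero on the rows of $Z'$. This contradicts (\ref{eq:extreme}). The last assertion is the case $U=\emptyset$.
\end{proof}

For $S\subseteq V$, let $F_S$ be the graph on $S$ whose edges are the pairs \emph{not} joined by a bar. A component $Z$ of $G-S$ is \emph{full} if $N(Z)=S$. An \emph{ear} is a path between two vertices of $S$ whose interior is nonempty and disjoint from $S$.

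\begin{lemma}\label{lem:ears}
Suppose that $G-S$ has two full components, and that no unbraced odd cycle meets both a full component and another component of $G-S$.
\begin{itemize}
\item[(a)] If $ab\in F_S$, then all ears between $a$ and $b$ have the same parity. In particular, none contains a bar.
\item[(b)] If at most one component of $F_S$ has an edge, then no atomic restriction has vertex set $V$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z_1,Z_2$ be full components. Both contain interiors of $a$--$b$ ears. So if (a) fails, there are two $a$--$b$ ears of opposite parities through different components, one of which is full. Choose them with minimum total length. A bar chord would shorten one of them without changing its parity. So they form an unbraced odd cycle, a contradiction.

For (b), let $H$ be atomic with vertex set $V$. By Lemma~\ref{lem:split}, $H[S]$ is not complete. Let $U$ be the vertex set of the nontrivial component of $F_S$. Resign so that a spanning tree of $Z_1$ is even and each vertex of $U$ has an even edge to $Z_1$. By (a), all ears between the ends of an edge of $F_S$ are even.

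Suppose that $ab,ad\in F_S$ with $b\ne d$. Take a shortest $a$--$b$ ear through $Z_1$ and a shortest $a$--$d$ ear through $Z_2$. Together with any edge $bd$ they form a cycle. This cycle is unbraced, since a bar chord would give an $a$--$b$ or $a$--$d$ ear containing a bar. So it is even. Hence there is no odd edge $bd$, and in particular $bd\in F_S$.

It follows that $F_S[U]$ is complete, and that all edges inside $U$ are even if $|U|\ge3$. If $|U|=2$, then $U$ is the nonadjacent pair of $H[S]$. In both cases Lemma~\ref{lem:split} gives a contradiction.
\end{proof}

\subsection{Tripods}\label{subsec:tripod}

Let $C$ be an odd cycle of length at least three. A \emph{claw} on $C$ consists of three paths, its \emph{legs}, from a common center outside $C$ to three distinct vertices of $C$, its \emph{feet}. The legs are otherwise disjoint from each other and from $C$. A claw is a \emph{tripod} if its union with $C$ is an odd-$K_4$ subdivision.

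A claw becomes a tripod, for suitable signs of its bars, in either of two situations:
\begin{itemize}
\item two legs contain bars;
\item one leg contains a bar, and the face formed by the other two legs is odd.
\end{itemize}
A set $Y\subseteq V\setminus V(C)$ \emph{twists} $C$ if some tripod lies in $G[Y\cup V(C)]$. We then also say that $C$ is \emph{twisted}. An edge between $Y$ and $C$ is a \emph{spoke}.

Fix a spanning tree of a connected set $Y$. Any three spokes with distinct feet determine a claw in this tree. Resign so that the tree is even and $C=v_1\cdots v_m$ has $v_mv_1$ as its only odd edge. Then
\begin{equation}\label{eq:alt}
\text{spokes at $v_i,v_j,v_k$ with $i<j<k$ give a tripod if and only if their signs alternate.}
\end{equation}
The next lemma is in the spirit of Gerards's analysis of odd cycles in odd-$K_4$ free graphs~\cite{g88}.

\begin{lemma}\label{lem:spokes}
Let $Y$ be a connected set that does not twist $C$.
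\begin{itemize}
\item[(a)] Fix a spanning tree of $Y$ and a set of spokes with at least three distinct feet. Then one of these feet, $x$, meets every odd cycle in the union of $C$, the tree, and the spokes. In particular, when the tree is made even, no vertex of $C$ other than $x$ receives chosen spokes of both signs.
\item[(b)] If all vertices of $Y$ are adjacent to the same three vertices of $C$, then $G[Y]$ has no odd cycle.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Resign as in (\ref{eq:alt}) and scan the feet in order. Let $x$ be the first foot at which both signs have been seen, or the first foot if only one sign occurs. There are at least three feet and no alternating triple. So all spokes before $x$ have one sign and all spokes after $x$ have the other. Thus every odd cycle meets $x$.

(b) Otherwise two vertices $y,y'\in Y$ are joined in $G[Y]$ by an even and by an odd path. Fix spokes from $y$ and from $y'$ to the three vertices. When one path is made even, their signs differ at $k$ of these vertices. When the other is made even, they differ at $3-k$. One of the two numbers is at least two, contrary to (a).
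\end{proof}

\begin{lemma}\label{lem:shortcut}
Let $C$ have a tripod, let $f$ be a bar chord of $C$, and let $P$ be one of the two arcs of $C$ between the ends of $f$. Suppose that $P$ contains all three feet, or contains two feet that are not both ends of $f$. Then $P+f$, with $f$ suitably signed, is an odd cycle with a tripod. The feet on $P$ are unchanged, and a foot outside $P$ moves to an end of $f$. At least one of the two arcs satisfies the hypothesis.
\end{lemma}
\begin{proof}
Sign $f$ so that $P+f$ is odd. If all feet lie on $P$, keep the tripod. Otherwise, extend the third leg along the other arc to an end of $f$ that is not a foot. Two of the old faces are still faces, and $P+f$ is a third odd face. For the last assertion, some arc contains two feet. If they are the ends of $f$, then one of the arcs contains all three.
\end{proof}

The following is a signed version of the fact that a graph with a $K_4$ minor has an induced subdivision of $K_4$, wheel, prism, or $K_{3,3}$; see~\cite{lmt}.

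\begin{lemma}\label{lem:minimal}
Let $C$ be an unbraced odd cycle and $Z$ a minimal set twisting it. There is a restriction $R$ on $V(C)\cup Z$, containing $C$ and a tripod, that has one of the following forms.
\begin{itemize}
\item[(i)] $R$ is a subdivision of $K_4$, or $|Z|=1$.
\item[(ii)] $R$ is a subdivision of the prism with three branch vertices on $C$. The other three form a triangle of bars.
\item[(iii)] $R$ is a subdivision of the prism or of $K_{3,3}$ with four branch vertices on $C$. Each of the other two has two bars to $C$.
\item[(iv)] $R$ consists of $C$, a path with vertex set $Z$, two edges joining the ends of this path to vertices $a,d$ of $C$, and at least two bars from $Z$ to a third vertex $b$ of $C$. Thus $R$ is a subdivided wheel with hub $b$. Its rim is odd.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a tripod so that the restriction $R$ generated by it and $C$ has the fewest edges. Every tripod in $R$ contains all of $Z$, and
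\begin{equation}\label{eq:exchange}
\text{an edge of $R$ outside $C$ that is avoided by some tripod in $R$ is a bar.}
\end{equation}
Let $o$ be the center, $L_1,L_2,L_3$ the legs, and $a_1,a_2,a_3$ the feet. Assume that (i) fails. Then $|Z|\ge2$ and $R$ has an \emph{extra} bar, one that is neither in $C$ nor in the tripod. An extra bar has an end in $Z$. Its ends are not on a common leg, since it would shorten that leg.

Suppose first that an extra bar joins inner vertices $y$ of $L_1$ and $y'$ of $L_2$. It can replace either of the subpaths $oy$ and $oy'$. So both subpaths are single bars, and $oyy'$ is a triangle of bars. It is joined to $C$ by disjoint paths $P_1,P_2,P_3$, where $P_i$ ends at $a_i$. Let $g$ be any further bar of $R$. As above, its ends are not on the same $P_i$. By symmetry one of the following holds:
\begin{itemize}
\item $g$ joins $P_1-a_1$ to a vertex of $C$ other than $a_1,a_3$;
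\item $g$ joins $P_1-a_1$ to an inner vertex of $P_2$.
\end{itemize}
In each case there is a claw that avoids the triangle vertex of $P_2$ and has bars on two legs. This contradicts the minimality of $Z$. So (ii) holds.

We may now assume that $R[Z]$ is a tree and that all extra bars are spokes. Let $e_i$ be the last edge of $L_i$, and let $z_i$ be its end in $Z$.

Suppose that an extra bar $f$ ends in the interior of the arc of $C$ between two feet, say $a_1,a_2$. Then $f$ can replace $e_1$ or $e_2$, so both are bars. Now $e_1,e_2,f$ give a tripod, so $e_3$ is a bar too. Any three of these four bars give a tripod, which contains all of $Z$. Hence each leaf of $R[Z]$ meets at least two of them, and $R[Z]$ is a path with two of them at each end. A further bar spoke would make a proper subpath twist $C$. So (iii) holds.

Finally, suppose that all extra bars end at feet, and let $f$ end at $a_2$. It can replace $e_2$, so $e_2$ is a bar. A leaf of $R[Z]$ meeting neither $e_1$ nor $e_3$ would meet both $e_2$ and $f$, which is impossible. So $R[Z]$ is a path from $z_1$ to $z_3$.

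If another extra bar ended at $a_1$, then by symmetry $e_1$ would be a bar and $z_1=z_2$. The two extra bars and $e_3$ would then show that $Z-z_1$ twists $C$. The same argument applies to $a_3$. So (iv) holds with $b=a_2$; the rim is a face formed by the original tripod.
\end{proof}

Deleting the hub or a rim edge from a subdivided wheel leaves a $K_4$-minor free graph. So does deleting a branch vertex from a subdivided prism or $K_{3,3}$. Consequently,
\begin{equation}\label{eq:contains}
\begin{minipage}{0.85\textwidth}
a subdivision of $K_4$ in a subdivided wheel contains the hub and the rim, and one in a subdivided prism or $K_{3,3}$ contains all six branch vertices.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:nohole}
If the vertex set of every core is a clique, then no hole is twisted.
\end{lemma}
\begin{proof}
Otherwise choose a hole $C$ and a set $Z$ twisting it, with $|Z|$ minimum. Let $R$ be as in Lemma~\ref{lem:minimal}. It contains a core, so the vertices described in (\ref{eq:contains}) form a clique.

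In case (i), this core contains $C$, which is impossible. In case (ii), two vertices of the bar triangle are adjacent to the same three vertices of $C$. They twist $C$ by Lemma~\ref{lem:spokes}(b), although $|Z|\ge3$. In case (iii), a single vertex has two bars and a third edge to $C$. It twists $C$, although $|Z|\ge2$.

In case (iv), the rim together with $b$ is a clique. Suppose that $|Z|\ge3$, and let $m\in Z$ have a bar to $b$. Apply Lemma~\ref{lem:spokes}(a) to the pairs $\{m,u\}$ with $u\in Z-m$; the vertex $x$ must be $b$. So we can resign to make the path $C-b$ and all edges from $Z$ to $\{a,d\}$ even. An odd edge inside $Z$ would then twist $C$, by Lemma~\ref{lem:spokes}(a). Hence the rim is even, a contradiction.

Thus $Z=\{u,v\}$, and $ub,vb$ are bars. Apply Lemma~\ref{lem:spokes}(a) to $u$ and to $v$. We can resign so that $C-b$ and all edges from $Z$ to $C-b$ are even. The rim edge $uv$ is then odd.

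For $t\in\{a,d\}$, consider the odd triangle $uvt$, the bars $ub,vb$, and the arc of $C$ from $b$ to $t$ that has no edge on the rim. They form an odd-$K_4$ subdivision with no further bar among its vertices. This is a core, so it spans a clique. Hence each of $u,v,b$ is adjacent to every vertex of $C-b$.

As $C$ is a hole, the path $C-b$ has two nonadjacent vertices $y,y'$. The subpath between them and the path $yuvy'$ form a hole. The single vertex $b$ twists this hole, contrary to the choice of $Z$.
\end{proof}

\subsection{A separator next to a clique}\label{subsec:clique}

\begin{lemma}\label{lem:clique}
Suppose that no hole is twisted. Let $T$ be an odd-$K_4$ subdivision, and let $K\supseteq V(T)$ be a maximal clique. Let $Z$ be a connected set disjoint from $K$, and put $S=N(Z)$ and $W=K\setminus S$. Suppose that $W\ne\emptyset$, that every vertex of $S$ is adjacent to every vertex of $W$, and that $F_S$ is connected. Then any two vertices of $S$ are adjacent in $T$.
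\end{lemma}
\begin{proof}
We may assume that $|S|\ge2$. Resign so that a spanning tree of $Z$ is even, and contract it to a vertex $z$. Delete all vertices outside $S\cup W\cup\{z\}$. Merge parallel edges of equal sign, and let $zs$ be a bar if some bar joined $Z$ to $s$. We work in the resulting graph. A hole in it is \emph{crossing} if it contains $z$ and meets $W$.

\begin{claim}\label{cl:lift}
No crossing hole is twisted.
\end{claim}
\begin{proof}
Let $a,b$ be the neighbors of $z$ on a twisted crossing hole. Using the tree, lift the hole and its tripod to $G$. At most one foot lies in $Z$. Every bar chord of the lifted cycle has one end in $Z$ and the other in $Z\cup\{a,b\}$. So Lemma~\ref{lem:shortcut} applies to the arc that meets $W$. Repeating this gives a twisted unbraced odd cycle that meets both $Z$ and $W$. It is a hole of $G$, a contradiction.
\end{proof}

Call an odd cycle $zawb$ \emph{active} if $w\in W$ and $ab\in F_S$. An active cycle is a crossing hole. We distinguish two cases.

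\medskip\noindent\textbf{Case 1: there is an active cycle.}

\begin{claim}\label{cl:inK}
For every active cycle $C=zawb$ we have $a,b\in K$.
\end{claim}
\begin{proof}
Suppose first that $a\notin K$ and $b\in K$. Each vertex of $Y=K\setminus\{w,b\}$ is adjacent to $w$, to $b$, and to $z$ or $a$. Make the edge $za$ of $C$ even and contract it. The set $Y$ does not twist the resulting triangle, because a tripod would lift to $C$. Apply both parts of Lemma~\ref{lem:spokes}. If $x=b$, then $G[K-b]$ has no odd cycle. Otherwise $G[K-w]$ has none. Both contradict (\ref{eq:noblock}). So no active cycle has exactly one of $a,b$ in $K$.

Suppose next that $a,b\notin K$. By maximality of $K$, some $k\in K\cap S$ is nonadjacent to $a$. The cycles $zawk$ are even by the first paragraph, so some cycle $zbwk$ is odd. It cannot be active, so $bk$ is a bar. Similarly some $k'\in K$ has a bar to $a$. Then $\{k,k'\}$ twists $C$ by Lemma~\ref{lem:spokes}(a), a contradiction.
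\end{proof}

For an active cycle $C=zawb$, put $Y=K\setminus\{a,w,b\}$. This set is nonempty. Call $x\in\{a,w,b\}$ a \emph{pivot} of $C$ if, after some resigning, the following are all even:
\begin{itemize}
\item the edges of the path $C-x$;
\item the edges inside $Y$;
\item the edges between $Y$ and $\{a,w,b\}-x$.
\end{itemize}
A pivot exists by Lemma~\ref{lem:spokes}. In this resigning, by (\ref{eq:noblock}),
\begin{equation}\label{eq:pivot}
\text{$T$ has an odd edge joining the two vertices of $\{a,w,b\}-x$.}
\end{equation}
In particular, if $b$ is a pivot, then $aw$ is double, and $T$ and $C$ use different edges between $a$ and $w$. The same holds with $a$ and $b$ exchanged.

\begin{claim}\label{cl:pivot}
If $|K|\ge5$, then some active cycle has a pivot in $W$.
\end{claim}
\begin{proof}
Suppose not, and let $C=zawb$ be active with pivot $b$. Resign as in the definition. Resign also at $b$, if necessary, so that the edge $zb$ of $C$ is even. Then $aw$ is double and the edge $wb$ of $C$ is odd. Some $y\in Y$ has an odd edge to $b$, since otherwise $w$ would be a pivot.

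If $y\in W$, then $zayb$ is active. Since $ay$ is single, its pivot is $a$. If $y\in S$, then $ya$ is not a bar, so $zywa$ is active for one of the two edges $aw$. Since $yw$ is single, its pivot is $y$.

In both cases the definition of a pivot shows that every triangle $bwy'$ with $y'\in Y-y$ is even, whichever edges are used. So all edges from $b$ to $w$ and to $Y-y$ are odd. As $|Y|\ge2$, we can repeat the argument with another vertex in place of $y$. Hence all edges from $b$ to $Y\cup\{w\}$ are odd. Then $G[K-a]$ has no odd cycle, contrary to (\ref{eq:noblock}).
\end{proof}

\begin{claim}\label{cl:small}
If $|K|\ge5$, then $S\cap K$ consists of two vertices, and they are adjacent in $T$.
\end{claim}
\begin{proof}
Let $C=zawb$ be active with pivot $w$, and resign accordingly. By (\ref{eq:pivot}), $T$ has an odd edge $ab$. Suppose that $y\in Y\cap S$, and take $y'\in Y-y$. The triangle $aby'$ with this edge is odd, and neither $ya$ nor $yb$ is a bar.

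Fix a path $zyw$, using the edge $yw$ of $T$ if there is one. It forms an active cycle with one of the two $z$--$w$ paths of $C$, say the one through $a$. By the choice of the edge $yw$, the vertex $a$ is not a pivot of this cycle. But if $y$ or $w$ were a pivot, the triangle $aby'$ would be even. This is a contradiction.
\end{proof}

If $|K|=4$, then $T$ is a complete graph on $K$. So in all cases any two vertices of $S\cap K$ are adjacent in $T$. It remains to show that $S\subseteq K$.

Suppose that $s\in S\setminus K$, and let $C=zawb$ be active. A path $zsw$ forms an odd cycle with one of the two $z$--$w$ paths of $C$, say the one through $b$. By Claim~\ref{cl:inK}, $sb$ is a bar. Since $s$ does not twist $C$, the pair $sa$ is not a bar. By Claim~\ref{cl:inK} again, all cycles $zswa$ are even. In particular, $aw$ is single.

If $s$ has a neighbor in $Y$, apply Lemma~\ref{lem:spokes}(a) to a spanning tree of $Y$ extended by an edge to $s$. The bar $sb$ forces $x=b$. So $b$ is a pivot and $aw$ is double, a contradiction.

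Hence $s$ has no neighbor in $Y$, which implies $Y\subseteq S$. By Claim~\ref{cl:small}, $Y=\{y\}$ and $T$ is a complete graph on $K$. The pair $zy$ is not a bar, since otherwise some cycle $zswy$ would be active. In $T$, replace the edge $aw$ by the path $azsw$, which has the same parity. The face $azswy$ of the new subdivision is a crossing hole, contrary to Claim~\ref{cl:lift}.

\medskip\noindent\textbf{Case 2: there is no active cycle.}

Since $F_S$ is connected, we can resign so that all edges between $S$ and $W\cup\{z\}$ are even. Each odd edge of $T$ then lies inside $S$ or inside $W$. By (\ref{eq:noblock}), no vertex meets all of these edges. So they include two disjoint edges or a triangle. If $ab\in F_S$ and $ww'$ is an odd edge inside $W$, then $zaww'b$ is a crossing hole.

\smallskip\noindent\emph{(2a) All odd edges of $T$ lie inside $W$.} Fix $ab\in F_S$. If $ww'$ and $yy'$ are disjoint odd edges, then $\{y,y'\}$ twists $zaww'b$ by Lemma~\ref{lem:spokes}(a). If $ww'y$ is a triangle of odd edges, then $y$ twists it by (\ref{eq:alt}). So this subcase does not occur.

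\smallskip\noindent\emph{(2b) $T$ has odd edges $ab$ inside $S$ and $ww'$ inside $W$.} If $S=\{a,b\}$, we are done. Otherwise, by symmetry, $ad\in F_S$ for some $d\notin\{a,b\}$. The vertices $a,b,w,w'$ carry an odd-$K_4$. Replace its edge $aw$ by the even path $azdw$. The face $azdww'$ is a crossing hole, a contradiction.

\smallskip\noindent\emph{(2c) All odd edges of $T$ lie inside $S$.} Then $|S|\ge3$. Call $(a;b,d)$ a \emph{fork} if $ab,ad\in F_S$ and there is an odd edge $bd$. A fork exists: otherwise the connected graph $F_S$ would be complete, and $S$ would contain no odd edge.

For a fork and any $w\in W$, the cycle $C=bzawd$ is a crossing hole whose only odd edge is $bd$. By (\ref{eq:alt}), every fork has the following property:
\begin{equation}\label{eq:fork}
\text{no $y\in S\setminus\{a,b,d\}$ has an odd edge to $a$, or odd edges to both $b$ and $d$.}
\end{equation}
Choose a fork, with $bd$ an odd edge of $T$ if possible.

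We first show that every odd edge $yy'$ of $T$ meets $\{a,b,d\}$. Otherwise the tree $yy'$, made even, has spokes of both signs at $z$ and at $w$. By Lemma~\ref{lem:spokes}(a), it has no third neighbor on $C$. Then $(a;y,y')$ is a fork, so $bd$ was chosen in $T$. But then $b,y\in K$ are adjacent, a contradiction.

Next, $T$ does not have odd edges $yb$ and $y'd$ with $y,y'\notin\{a,b,d\}$. Indeed, $y\ne y'$ by (\ref{eq:fork}), and $y,y'\in K$ are adjacent. If the edge $yy'$ is even, the spokes at $b,z,d$ alternate. If it is odd, there are spokes of both signs at $z$ and $w$, and a third spoke at $b$. In either case $\{y,y'\}$ twists $C$.

By symmetry, then, every odd edge of $T$ not inside $\{a,b,d\}$ meets $b$. Some odd edge of $T$ avoids $b$, and it must be $ad$. Suppose that $yb$ is an odd edge of $T$ with $y\notin\{a,d\}$. By (\ref{eq:fork}), $(y;a,d)$ is a fork, and $b$ violates (\ref{eq:fork}) for this fork. Hence the odd edges of $T$ are exactly $ab,ad,bd$.

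Suppose that $S$ has a further vertex $y$. By (\ref{eq:fork}) and the symmetry between $b$ and $d$, we may assume that $y$ has no odd edge to $a$ or $d$. Then $(y;a,d)$ is a fork for which $b$ violates (\ref{eq:fork}). So $S=\{a,b,d\}$, and the lemma follows.
\end{proof}

\subsection{Completing the proof}\label{subsec:end}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Replacing $G$ by $G[V(H)]$, we may assume that $V(H)=V$. By Lemma~\ref{lem:nohole}, no hole is twisted. The restriction $H$ contains a core, so it contains an odd-$K_4$ subdivision $T$ that spans a clique of $G$. Let $K\supseteq V(T)$ be a maximal clique, and suppose that $K\ne V$.

Choose a connected set $Z\subseteq V\setminus K$ that is maximal subject to $K\not\subseteq N(Z)$. Any single vertex outside $K$ satisfies this constraint. Put $S=N(Z)$ and $W=K\setminus S$. By the maximality of $Z$, each vertex of $S\setminus K$ is adjacent to all of $W$. So is each vertex of $S\cap K$. Thus $Z$ and the component containing $W$ are full components of $G-S$.

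If $F_S$ is connected, then $H[S]$ is complete by Lemma~\ref{lem:clique}, contrary to Lemma~\ref{lem:split}. So $F_S$ is disconnected.

We verify the hypothesis of Lemma~\ref{lem:ears}. Suppose that an unbraced odd cycle $C$ meets a full component $Z_1$ and another component. Then $C$ is a hole. It contains an ear through $Z_1$ whose ends $a,b$ are not consecutive on $C$, so $ab\in F_S$. A vertex $t$ in another component of $F_S$ has bars to $a$ and $b$. It is not on $C$, because $C$ is unbraced and meets a second component. A shortest path from $t$ through $Z_1$ to $V(C)\cap Z_1$ supplies a third leg. So $C$ is twisted, a contradiction.

By Lemma~\ref{lem:ears}(b), there are edges $ab$ and $a'b'$ in different components of $F_S$. Take a shortest $a$--$b$ ear $P$ through $Z$, a path $a'wb'$ with $w\in W$, and the four bars $aa',a'b,bb',b'a$. They form a subdivision of $K_4$, and the four bars can be signed to make it an odd-$K_4$ subdivision.

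Any further bar among its vertices would lie on an $a$--$b$ ear or an $a'$--$b'$ ear, contrary to Lemma~\ref{lem:ears}(a). So this subdivision is a core. It is not a clique, since $w$ has no neighbor in $Z$. This contradiction completes the proof.
\end{proof}

\section{Strict Complementarity}\label{sec:sc}

In this section we prove Theorems~\ref{thm:nondeg} and~\ref{thm:all}. The idea for sufficiency is that $x$ lies in the range of a solution $X$ as soon as $X\succeq\varepsilon xx^\top$ for some $\varepsilon>0$. By Lemma~\ref{lem:farkas}, the existence of such a solution can be tested on one extreme stress at a time.

\subsection{Constructing maximum rank completions}

\begin{lemma}\label{lem:growth}
Let $c\in{\cal E}(G)$, and let $x$ be orthogonal to every admissible $v$ with $q_c(v)=0$. Then there is $\varepsilon>0$ such that $q_c(u)\ge\varepsilon(x\cdot u)^2$ for every admissible $u$.
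\end{lemma}
\begin{proof}
There are finitely many sign patterns. After resigning, it therefore suffices to consider the vectors $u\ge0$ supported on a fixed clique $Q$ in which every pair has an odd edge $e_{ij}$. Let $X=P^\top P$ be a solution, and put $s_{ij}=c(e_{ij})-X_{ij}\ge0$. Then
\[
q_c(u)=\|Pu\|^2+2\sum_{i<j}s_{ij}u_iu_j .
\]
Below, the implied constants do not depend on $u$.

For each pair with $s_{ij}>0$, set the smaller of $u_i,u_j$ to zero, breaking ties arbitrarily. Call the resulting vector $u'$ and its support $I$. Then $\|u-u'\|^2=O(q_c(u))$, and hence $\|Pu'\|^2=O(q_c(u))$. Moreover $s_{ij}=0$ for all $i,j\in I$.

Hoffman's error bound~\cite{h52} states that the distance to the solution set of a consistent linear system is at most a constant times the residual. It gives a vector $v\ge0$ supported on $I$ with $Pv=0$ and $\|u'-v\|=O(\|Pu'\|)$. This $v$ is admissible and $q_c(v)=0$. Therefore $(x\cdot u)^2=(x\cdot(u-v))^2=O(q_c(u))$.
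\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c) in Theorem~\ref{thm:nondeg}]
Assume (a), and let $H$ be atomic. Every core of $H$ is a complete graph on four vertices. Apply Proposition~\ref{prop:key} with $H$ in place of $G$. Either $H$ has no odd-$K_4$ subdivision, or $H$ is complete. So each extreme stress is of one of three types:
\begin{itemize}
\item a digon stress;
\item a stress $\omega_u$;
\item a stress whose support has no odd-$K_4$ subdivision.
\end{itemize}
Now (b) follows from Lemma~\ref{lem:farkas} and Theorem~\ref{thm:t}.

Let $c\in{\cal E}(G)$ be nondegenerate. Consider the stresses $\omega_u$ with $q_c(u)=0$ and the stresses $\omega_C$ of the tight odd cycles of length at least three. Let $L$ be the common kernel of their matrices. A sum $\omega^*$ of finitely many of them satisfies $\ker\Omega^*=L$ and $\langle\omega^*,c\rangle=0$.

Fix $x\in L$. We claim that, for some $\varepsilon>0$, every extreme stress satisfies
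\begin{equation}\label{eq:eps}
\langle\omega,c\rangle\ge\varepsilon\,x^\top\Omega x .
\end{equation}
This is clear for digon stresses, and it holds for the stresses $\omega_u$ by Lemma~\ref{lem:growth}.

For the third type, let $H$ be one of the finitely many restrictions with no odd-$K_4$ subdivision. For small $\varepsilon>0$, put $d_i=1-\varepsilon x_i^2$ and
\[
c_\varepsilon(e)=\frac{c(e)-\varepsilon x_ix_j}{\sqrt{d_id_j}}\qquad(e=ij),
\]
truncated to $[-1,1]$. By nondegeneracy, the truncation affects no bar and can only tighten a constraint.

We check that $c_\varepsilon$ satisfies the cycle inequalities for small $\varepsilon$. Those of length two hold because the same monotone map is applied to two parallel edges. Those that are strict for $c$ hold by continuity. For a tight odd cycle $C$ of length at least three, Lemma~\ref{lem:cycle} shows that $x|_{V(C)}$ lies in the range of $X_C$. So $X_C-\varepsilon xx^\top$ is positive semidefinite on $V(C)$. Scaled to unit diagonal, it solves ${\rm P}(C,c_\varepsilon)$, which gives the inequality for $C$.

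By Theorem~\ref{thm:t}, ${\rm P}(H,c_\varepsilon)$ has a solution $X'$. With $D={\rm diag}(d_i)$, the matrix $D^{1/2}X'D^{1/2}+\varepsilon xx^\top$ solves ${\rm P}(H,c)$. This proves (\ref{eq:eps}) for all stresses on $H$.

By Lemma~\ref{lem:farkas}, some solution of ${\rm P}(G,c)$ has $x$ in its range. Averaging over a basis of $L$ gives a solution $X$ whose range contains $L$. Hence $\rank X+\rank\Omega^*=n$. This proves (c) and the last assertion of the theorem.
\end{proof}

\subsection{Cores with at least five vertices}

Let $T$ be an odd-$K_4$ subdivision. Once a face $\Delta$ is chosen, we write $o$ for the center, $L_1,L_2,L_3$ for the legs, and $a_1,a_2,a_3$ for the feet of the corresponding tripod.

\begin{lemma}\label{lem:cores}
Let $R$ be a core with at least five vertices, spanned by an odd-$K_4$ subdivision $T$. The face $\Delta$ and the indices can be chosen so that $L_2$ has an inner vertex and one of the following holds.
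\begin{itemize}
\item[(1)] $R=T$.
\item[(2)] $R=T+f$, where $f$ joins inner vertices of $L_2$ and $L_3$.
\item[(3)] $R=T+f$, where $f$ joins inner vertices of $L_2$ and of the branch path $a_1a_3$.
\item[(4)] Every edge of $R$ outside $T$ joins $a_1$ to an inner vertex of $L_2$, of $L_3$, or of the branch path $a_2a_3$.
\end{itemize}
\end{lemma}
\begin{proof}
A shortest twisted odd cycle $C$ of $R$ is unbraced by Lemma~\ref{lem:shortcut}. Since $R$ is a core, $V(R)\setminus V(C)$ is a minimal set twisting $C$ in $R$. The restriction given by Lemma~\ref{lem:minimal} is $R$ itself. So $R$ is a subdivision of $K_4$, of the prism, of $K_{3,3}$, or of a wheel with at least four spokes.

The first case gives (1). In the prism, $T$ omits one edge of a triangle, since omitting any other branch path leaves no $K_4$ minor. Taking the other triangle as $\Delta$ gives (2). In $K_{3,3}$, $T$ omits one edge, which gives (3). In the wheel, $T$ consists of the rim and three spokes by (\ref{eq:contains}). Take $a_1$ to be the hub and $L_2$ to be a rim path containing the end of a fourth spoke. This gives (4).
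\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a) in Theorem~\ref{thm:nondeg}]
Let $R$ be a core with at least five vertices, and let $c=c_R$ be the weight from the proof of Theorem~\ref{thm:bjl}. It is infeasible and satisfies the cycle inequalities. We show that $q_c(u)\ge0$ for every admissible $u$.

Suppose that $\omega_u$ uses an even or odd edge $ij$ that is not a bar and not in $R$. That edge contributes $2|u_iu_j|$ to $q_c(u)$. So $q_c$ is affine on the segment where the signs, the sum $|u_i|+|u_j|$, and the other coordinates are fixed. We can therefore make $u_i$ or $u_j$ zero without increasing $q_c$.

Thus we may assume that $\omega_u$ uses no such edge. By Lemma~\ref{lem:cores}, $R$ is not complete, so the support of $u$ misses a vertex of $R$. The weight is feasible on that support, and hence $q_c(u)\ge0$.
\end{proof}

We now construct inputs that are not strictly complementary; examples for the classical problem appear in~\cite{t2}. Suppose that unit vectors $p(i)$ are given on a restriction $R$. Let $c(ij)=p(i)\cdot p(j)$ on $R$, extend $c$ trivially, and extend $p$ by new orthonormal vectors. Every stress with $\langle\omega,c\rangle=0$ satisfies
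\begin{equation}\label{eq:equil}
\sum_j\Omega_{ij}\,p(j)=0\qquad(i\in V).
\end{equation}
It follows that $\Omega$ vanishes on the rows outside $R$. Also $\Omega_{ij}=0$ whenever $i\ne j$ are nonadjacent in $R$ and $p(i)\ne\pm p(j)$, because every constraint on such a pair of vertices of $R$ is slack.

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem~\ref{thm:nondeg}]
Let $R,T,\Delta$ be as in Lemma~\ref{lem:cores}. Orient each branch path, and resign so that its last edge is its only odd edge. On the unit sphere of $\mathbb R^3$, put $p(o)$ at the pole. Put $p(a_1),p(a_2),p(a_3)$ on the equator with sum zero. For a branch path from $i$ to $j$, place its inner vertices in order at distinct interior points of the shorter arc from $p(i)$ to $-p(j)$. No two of these vectors are parallel, so the resulting weight $c$ is nondegenerate.

Let $p'$ be a Gram representation of any solution. The spherical triangle inequality along the branch paths gives
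\[
p'(a_i)\cdot p'(a_j)\le-\tfrac12\quad(i\ne j),\qquad p'(o)\cdot p'(a_i)\le0 .
\]
The first inequalities force $\sum_ip'(a_i)=0$, and then all six are equations. So each branch path is mapped into the span of its ends, and $p'$ has rank three on $V(R)$. Every solution therefore has rank at most $3+n-|V(R)|$.

Now let $\langle\omega,c\rangle=0$. We show that $\Omega$ vanishes on all rows outside $\Delta$. The only neighbor of $a_2$ in $R$ that is off the equator lies on $L_2$. By (\ref{eq:equil}), $\Omega$ vanishes on the edge of $L_2$ at $a_2$.

Move along $L_2$ toward $o$. At each inner vertex, what remains is the next edge of $L_2$ and at most one edge outside $T$. By Lemma~\ref{lem:cores}, the other end of the latter edge is off the plane of $L_2$. So the vectors in (\ref{eq:equil}) are independent, and the row is zero. The same argument applies to $L_3$. At $o$ only the edge of $L_1$ remains, so this row is zero. The rows of the inner vertices of $L_1$ then vanish in turn.

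As $p$ has rank two on $\Delta$, we get $\rank\Omega\le|V(\Delta)|-2$. At least two vertices of $R$ lie outside $\Delta$. Hence $\rank X+\rank\Omega\le n-1$ for every solution $X$, and (c) fails.
\end{proof}

\subsection{Degenerate weights}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a)$\Rightarrow$(b). It suffices to show that every atomic restriction $H$ is complete. Otherwise, let $S$ be a minimal set such that $H-S$ is disconnected. All components of $H-S$ are full. A cycle meeting two of them has length at least four, so the hypothesis of Lemma~\ref{lem:ears} holds in $H$. Two edges in different components of $F_S$ would be the diagonals of an unbraced $4$-cycle of bars, which can be signed to be odd. So Lemma~\ref{lem:ears}(b) gives a contradiction.

(b)$\Rightarrow$(c). Every extreme stress is a digon stress or some $\omega_u$. Let $L$ be the orthogonal complement of the admissible vectors $u$ with $q_c(u)=0$. For $x\in L$, Lemma~\ref{lem:growth} gives (\ref{eq:eps}). We conclude as in the proof of Theorem~\ref{thm:nondeg}.

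(c)$\Rightarrow$(a). We use the example of~\cite[Lemma 3.4]{t2}. Let $R=v_1\cdots v_m$ be an unbraced odd cycle with $m\ge4$, resigned so that $v_mv_1$ is its only odd edge. Place $p(v_1)=p(v_2),p(v_3),\dots,p(v_m)$ in order, and otherwise at distinct points, on a circular arc of length less than $\pi$.

By the spherical triangle inequality, every solution has rank two on $V(R)$. So it has rank at most $2+n-m$. If $\langle\omega,c\rangle=0$, then (\ref{eq:equil}) at $v_2$ gives $\Omega_{v_2v_3}=0$. The rows of $v_3,\dots,v_m$ then vanish in turn, and $\rank\Omega\le1$. The two ranks sum to at most $n+3-m<n$.
\end{proof}

\section{Conclusion}

We close with three questions that our results leave open. First, we have not given a polynomial-time algorithm to recognize the graphs of Theorem~\ref{thm:bjl}; the separators of Section~\ref{sec:proof} may be a starting point. Second, odd-$K_4$ minor free signed graphs admit completions of rank at most three~\cite{t1}, and it would be interesting to determine all signed graphs with this property. Third, Theorem~\ref{thm:all} identifies the signed graphs of singularity degree at most one. The case of degree at most two was raised in~\cite{t2} for the classical problem, and it can be asked for signed graphs as well.

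\end{document}
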